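\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\UU}{\mathbb U}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Cross Correlation of Niho-type Sequences of Short Length for All Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(q=2^m\) with \(m\ge3\) odd, and let \(d=(q-1)(q+4)/6+1\). Cui, Luo, Xia and Zhang found the cross correlation distribution between an \(m\)-sequence of length \(q^2-1\) and at most three of its \((q+1)/3\) shift decimated sequences, which have length \(3(q-1)\). We determine the distribution for every nonzero shift in terms of three Kloosterman sums, and show that it is exactly five-valued for all \(m\ge5\). We then consider arbitrary Niho decimations, in any characteristic, whose decimated sequences have length \(N(q-1)\) with \(N\ge3\). For \(q\ge(4N)^{2N+6}\) we find the exact set of correlation values for each shift; every nonzero shift gives \(N+2\) values. For \(N=5\), the unshifted sequence yields a five-valued family whose distribution we determine explicitly.
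\end{abstract}

\noindent{\bf Keywords:} Cross correlation; Niho exponent; Kloosterman sum; algebraic curve.

\noindent{\bf Mathematics Subject Classification:} 94A55, 11T23, 11L05.

\section{Introduction}

The cross correlation of two periodic sequences measures how strongly they interfere in a spread spectrum system. For \(p\)-ary sequences \(s\) and \(s'\) with a common period \(l\), it is given by
\[
C_\tau(s,s')=\sum_{t=0}^{l-1}\zeta_p^{\,s_{t+\tau}-s'_t},\qquad \zeta_p=e^{2\pi\sqrt{-1}/p},\quad 0\le\tau<l.
\]
Let \(q=p^m\), let \(\psi\) be a primitive element of \(\F_{q^2}\), and let \(s_t=\Tr_1^{2m}(\psi^t)\) be the corresponding \(m\)-sequence of length \(l=q^2-1\). A decimation \(d\) with \(h=\gcd(d,l)\) produces \(h\) shift decimated sequences
\[
s'_c=(s_{dt+c})_t,\qquad 0\le c<h,
\]
of length \(l/h\). The problem is to find, for each \(c\), the values of \(C_\tau(s,s'_c)\) and their frequencies.

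The decimation is of Niho type if \(d\equiv1\pmod{q-1}\); see \cite{Niho,Ros}. Recent distributions for Niho decimations with small \(h\) can be found in \cite{XLZH,XY,Yao}. Kloosterman sums appear in this subject in \cite{DFHR}, and again in \cite{XLZH,XY}. For odd \(p\), Cui and Luo \cite{CL} classified the Niho decimations for which all the shifts together give only four values.

For a Niho decimation, \(s'_c\) has length \(N(q-1)\), where \(N=(q+1)/h\). We are concerned with small \(N\), so that there are many shifts. Seo, Kim, No and Shin \cite{Seo} and Luo \cite{Luo} settled \(N=2\). Cui, Luo, Xia and Zhang \cite{CLXZ} studied \(N=3\), where \(p=2\) and \(m\) is odd. They obtained a four-valued distribution for \(c=0\). For \(c\ne0\) they showed that at most five values occur, with frequencies depending on a root count \(\rho_c\). They evaluated \(\rho_c\) for the two shifts \(h/3\) and \(2h/3\), which exist only if \(3\mid m\). Table~\ref{tab} compares these results with ours.

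\begin{table}[!ht]
\centering\small
\caption{Niho-type decimated sequences of length \(N(q-1)\)}\label{tab}
\begin{tabular}{@{}cllcll@{}}
\toprule
\(N\)&Conditions&Shifts&Values&Frequencies&Reference\\ \midrule
2&\(q\equiv1\pmod4\)&all&4&exact&\cite{Seo,Luo}\\
3&\(m\ge3\) odd&\(0\)&4&exact&\cite{CLXZ}\\
3&\(m\) odd, \(3\mid m\)&\(h/3,\,2h/3\)&\(\le5\)&exact&\cite{CLXZ}\\
3&\(m\ge5\) odd&all \(c\ne0\)&5&exact&Theorem~\ref{thm:main}\\
5&\(m\equiv2\pmod4\), \(m\ge10\)&\(0\)&5&exact&Theorem~\ref{thm:five}\\
\(\ge3\)&\(q\ge(4N)^{2N+6}\)&all \(c\ne0\)&\(N+2\)&asymptotic&Theorem~\ref{thm:general}\\
\bottomrule
\end{tabular}
\end{table}

In this paper, we first complete the case \(N=3\). For every odd \(m\ge3\) and every \(c\ne0\), we prove that \(18\rho_c=q+1-\Sigma_c\), where \(\Sigma_c\) is a sum of three Kloosterman sums. We start from the indicator functions used in \cite{CLXZ}, and replace the point counts over \(\F_8\) made there by two identities valid for all shifts. The three Kloosterman sums are asymptotically independent, so the resulting bound on \(\rho_c\) is sharp.

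We then allow any \(N\ge3\) and any \(p\). The splitting of the Niho equation into \(N\) quadratics extends that of \cite{CLXZ}. Combining it with a point count and a sieve, we determine which values occur for each individual shift when \(q\) is large relative to \(N\). For \(q\ge(4N)^{14}\), we list all cases with at most five values. In characteristic two the list has one entry besides \(N=3\), and we compute its distribution.

Section~\ref{sec:pre} contains notation and auxiliary facts. Section~\ref{sec:three} treats \(N=3\), and Section~\ref{sec:general} treats general \(N\). Section~\ref{sec:con} summarizes the results. Two longer proofs are given in the appendices.

\section{Preliminaries}\label{sec:pre}

The following notation is used throughout.

\smallskip
\begin{tabular}{@{}cll@{}}
\textbullet&\(q\), \(d\)&\(q=p^m\) and \(d=e(q-1)+1\)\\
\textbullet&\(h\), \(N\)&\(h=\gcd(d,q^2-1)=\gcd(d,q+1)\) and \(N=(q+1)/h\)\\
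\textbullet&\(\bar x\), \(T(x)\)&\(\bar x=x^q\) and \(T(x)=x+\bar x\)\\
\textbullet&\(\xi\), \(U\)&\(\xi=\psi^{q-1}\) and \(U=\langle\xi\rangle=\{u\in\F_{q^2}:u\bar u=1\}\)\\
\textbullet&\(H\)&\(H=\langle\xi^N\rangle=\{x\in\F_{q^2}:x^d=1\}\), of order \(h\)\\
\textbullet&\(\chi(x)\)&\((-1)^{\Tr_1^m(x)}\), for \(p=2\)\\
\textbullet&\(K(a)\)&\(\sum_{x\in\F_q^*}\chi(x+a/x)\), for \(p=2\) and \(a\in\F_q^*\)\\
\textbullet&\(V(a,b)\)&\(\#\{x\in\F_{q^2}^*/\F_q^*:T(ax)=T(bx^d)\}\)
\end{tabular}
\smallskip

The integer \(h\) is odd and prime to \(q-1\). Hence \(N\) is odd exactly when \(p=2\). Sums over \(w\) always run over \(\F_q^*\). The first identity below is Niho's reduction \cite{Niho,Ros}.

\begin{lemma}\label{lem:niho}
We have \(C_\tau(s,s'_c)=-1+q\bigl(V(\psi^\tau,\psi^c)-1\bigr)\). For every \(b\),
\[
\sum_{a\in\F_{q^2}}V(a,b)=\sum_{a\in\F_{q^2}}V(a,b)\bigl(V(a,b)-1\bigr)=q(q+1).
\]
\end{lemma}
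\begin{proof}
The correlation is the sum of \(\zeta_p^{\Tr_1^{2m}(ax-bx^d)}\) over \(x\ne0\), with \(a=\psi^\tau\) and \(b=\psi^c\). A class \(x\F_q^*\) contributes \(q-1\) if \(T(ax)=T(bx^d)\), and \(-1\) otherwise. For fixed \(b\), these \(q+1\) conditions on \(a\) define pairwise nonparallel lines in the plane \(\F_{q^2}\), which gives the two moments.
\end{proof}

Suppose that \(p=2\). Then \(\F_{q^2}^*=\F_q^*\times U\). For \(w\in\F_q^*\), the roots of \(Y^2+wY+1\) lie in \(U\) exactly when this polynomial is irreducible over \(\F_q\). Thus
\begin{equation}\label{eq:G}
G(w):=\#\{y\in U:T(y)=w\}=1-\chi(1/w).
\end{equation}
We also use \(K(a^2)=K(a)\) and Weil's bound \(|K(a)|\le2\sqrt q\).

Suppose further that \(m\) is odd. Let \(\eta\) be a character of \(U\) of order three, and put
\[
W(w)=\sum_{y\in U,\ T(y)=w}\eta(y),\qquad R(w)=\#\{x\in\F_q:x^3+x=w\}.
\]
The classification in \cite[Lemma~6]{CLXZ} can be stated as follows.

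\begin{lemma}[\cite{CLXZ}]\label{lem:cubic}
For \(w\in\F_q^*\), the triple \((R(w),G(w),W(w))\) is one of \((1,0,0)\), \((3,2,2)\) and \((0,2,-1)\). In particular, \(W=R-1\).
\end{lemma}

The sums \(K(\gamma^4+\gamma^3)\) and their divisibility by three are well known; see \cite{HZ,GL,Moi}. We prove the form that we need.

\begin{lemma}\label{lem:kl}
Let \(m\) be odd and \(\gamma\in\F_q\setminus\{0,1\}\). Then
\[
\sum_wW(w)\chi(\gamma/w)=\chi(\gamma)K(\gamma^4+\gamma^3),
\]
and this integer is divisible by three.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cubic}, the sum is \(1+\sum_{x\ne0,1}\chi(\gamma/(x^3+x))\). With \(x=1/(z+1)\) we have \(1/(x^3+x)=z+1+z^{-1}+z^{-2}\). The leading \(1\) supplies the term \(z=1\), so the sum equals
\[
\chi(\gamma)\sum_{z\in\F_q^*}\chi\bigl(\gamma z+(\gamma+\gamma^{1/2})/z\bigr)=\chi(\gamma)K(\gamma^4+\gamma^3).
\]
Finally, \(W\equiv G\pmod3\), and \(\sum_wG(w)\chi(\gamma/w)=0\) by orthogonality.
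\end{proof}

\section{Cross correlation distribution for length \(3(q-1)\)}\label{sec:three}

In this section, \(p=2\), \(m\ge3\) is odd, \(d=(q-1)(q+4)/6+1\), and \(\beta=\xi^h\). Thus \(h=(q+1)/3\). Modulo \(q^2-1\), the only other Niho exponent with \(N=3\) is \(qd\), which gives the same sequences in a different order.

\subsection{The distribution for every shift}

Fix \(1\le c<h\), write \(\psi^c=ru\) with \(r\in\F_q^*\) and \(u\in U\), and put \(t_j=T(u\beta^{-j})\) for \(j=0,1,2\). Here \(u^{-2}=\xi^c\), so \(u^3\ne1\). The \(t_j\) are the three distinct roots of \(X^3+X+\pi\), where \(\pi=T(u^3)\ne0\). Hence \(t_j\ne0,1\), and together with \eqref{eq:G} we obtain
\begin{equation}\label{eq:t}
\sum_jt_j=0,\qquad\sum_{i<j}t_it_j=1,\qquad t_0t_1t_2=\pi,\qquad\chi(1/t_j)=\chi(1/\pi)=-1.
\end{equation}
Let \(\rho_c\) be the number of \(w\in\F_q^*\) such that \((R(t_0w),R(t_1w),R(t_2w))\) is a permutation of \((3,0,0)\). This is the parameter of \cite{CLXZ}, since the factor \(r\) can be absorbed into \(w\).

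\begin{lemma}[{\cite[Theorem~2]{CLXZ}}]\label{lem:source}
The function \(C_\tau(s,s'_c)\) takes the values \(-1-q\), \(-1\), \(-1+q\), \(-1+2q\), \(-1+3q\) with respective frequencies
\[
\frac{q(q-1)}2-h^2-h\rho_c-1,\quad 3h^2+2h\rho_c,\quad\frac{(q+1)(q-2)}6,\quad h^2-2h\rho_c,\quad h\rho_c.
\]
\end{lemma}

Write \(W_j=W(t_jw)\) and \(G_j=G(t_jw)\). The next two lemmas evaluate the sums that occur in \(\rho_c\).

\begin{lemma}\label{lem:double}
If \(\{i,j,k\}=\{0,1,2\}\), then \(\sum_wG_iW_jW_k=K(t_i^{-8}+t_i^{-6})-1\).
\end{lemma}
\begin{proof}
We may take \(i=2\). The sum equals \(\sum\eta(y_0y_1)G(t_2w)\), taken over the pairs \((y_0,y_1)\in U^2\) with \(w:=T(y_0)/t_0=T(y_1)/t_1\ne0\). Put \(v=y_0y_1\). Since \(T(y_1)=T(\bar vy_0)\), the equation \(t_1T(y_0)=t_0T(y_1)\) means that \((t_1+t_0\bar v)y_0\in\F_q\). The first factor is nonzero because \(t_0\ne t_1\). Thus each \(v\in U\) gives exactly one solution, namely
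\[
y_0=\frac{t_1+t_0v}{\delta},\qquad\text{where}\quad\delta^2=(t_1+t_0v)(t_1+t_0\bar v)=t_2^2+t_0t_1T(v).
\]
For this solution \(w=T(v)/\delta\), which is nonzero exactly when \(v\ne1\). By \eqref{eq:t}, \(t_0t_1=1+t_2^2\). With \(X=1/T(v)\), we get
\[
(t_2w)^{-2}=X^2+X+t_2^{-2}X,\qquad\text{so}\qquad G(t_2w)=1-\chi(t_2^{-2}X).
\]
The sum is therefore
\[
\sum_{v\in U\setminus\{1\}}\eta(v)\bigl(1-\chi(t_2^{-2}/T(v))\bigr)=-1-\sum_wW(w)\chi(t_2^{-2}/w).
\]
Now apply Lemma~\ref{lem:kl}, noting that \(\chi(t_2^{-2})=-1\).
\end{proof}

\begin{lemma}\label{lem:triple}
We have \(\sum_wW_0W_1W_2=-1\).
\end{lemma}
\begin{proof}
The proof is given in Appendix A.
\end{proof}

\begin{theorem}\label{thm:main}
Let \(m\ge3\) be odd and \(1\le c<h\). Put
\[
\Sigma_c=\sum_{j=0}^2K(\gamma_j^4+\gamma_j^3),\qquad\gamma_j=\frac1{\xi^{c+jh}+\xi^{-c-jh}}.
\]
Then \(\rho_c=(q+1-\Sigma_c)/18\), and for \(0\le\tau\le q^2-2\) we have
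\[
C_\tau(s,s'_c)=\left\{\begin{array}{lll}
-1-q,&\text{occurs }(q+1)(20q-61+\Sigma_c)/54&\text{times},\\
-1,&\text{occurs }(q+1)(10q+10-\Sigma_c)/27&\text{times},\\
-1+q,&\text{occurs }(q+1)(q-2)/6&\text{times},\\
-1+2q,&\text{occurs }(q+1)(2q+2+\Sigma_c)/27&\text{times},\\
-1+3q,&\text{occurs }(q+1)(q+1-\Sigma_c)/54&\text{times}.
\end{array}\right.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cubic}, the indicators of \(R=3\) and \(R=0\) are \((G+2W)/6\) and \((G-W)/3\). Let \(j,k\) denote the two indices other than \(i\). Then
\[
\begin{aligned}
54\rho_c&=\sum_w\sum_i(G_i+2W_i)(G_j-W_j)(G_k-W_k)\\
&=\sum_w\Bigl(3G_0G_1G_2-3\sum_iG_iW_jW_k+6W_0W_1W_2\Bigr).
\end{aligned}
\]
The elements \(1/t_j\) are nonzero and distinct, and their sum is \(1/\pi\). They are thus linearly independent over \(\F_2\), and
\[
\sum_wG_0G_1G_2=\sum_{x\in\F_q}\prod_j\bigl(1-\chi(x/t_j)\bigr)=q.
\]
Since \(u^{-2}=\xi^c\), the elements \(t_j^{-2}\) are the \(\gamma_j\) in some order. Lemmas~\ref{lem:double} and~\ref{lem:triple} now give \(18\rho_c=q-(\Sigma_c-3)-2\). The frequencies follow from Lemma~\ref{lem:source}.
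\end{proof}

\begin{corollary}\label{cor:five}
For every odd \(m\ge5\) and every \(1\le c<h\), the cross correlation of \(s\) and \(s'_c\) takes exactly five values.
\end{corollary}
\begin{proof}
It suffices to show that \(|\Sigma_c|<q+1\). For \(q\ge128\), this follows from \(|\Sigma_c|\le6\sqrt q\). For \(q=32\), each of the three sums is a multiple of three of absolute value less than \(12\), so \(|\Sigma_c|\le27\).
\end{proof}

\begin{example}
Let \(3\mid m\) and \(c\in\{h/3,2h/3\}\). The \(1/\gamma_j\) are the conjugates of a root \(\alpha\) of \(X^3+X+1\), so \(\Sigma_c=3K(\alpha^{-1})\). This is the case evaluated in \cite[Theorem~3]{CLXZ}. For \(m=3\) we have \(\Sigma_c=9\), and the value \(-1+3q\) is absent.
\end{example}

\subsection{Dependence on the shift}

Theorem~\ref{thm:main} gives \(|18\rho_c-q-1|\le6\sqrt q\). We show that the constant cannot be lowered.

\begin{theorem}\label{thm:st}
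As \(m\to\infty\) through odd integers, the numbers \(\Sigma_c/\sqrt q\), \(1\le c<h\), become distributed as the sum of three independent random variables with the semicircle law on \([-2,2]\). In particular, every point of \([-6,6]\) is a limit of such numbers.
\end{theorem}
\begin{proof}
We use the normalized Kloosterman sheaf \(\mathcal K\) on \(\mathbb G_m/\F_2\) \cite[Theorems~4.1.1 and~11.1]{Katz1}. It is lisse of rank two and pure of weight zero, with Frobenius traces \(-K(a)/\sqrt q\). Its geometric and arithmetic monodromy groups are \(\mathrm{SL}_2\). Inertia at \(0\) acts unipotently and nontrivially. Inertia at \(\infty\) acts irreducibly, and hence through a finite group.

The norm-one conic of \(\F_4/\F_2\) has \(U\) as its group of \(\F_q\)-points for every odd \(m\). Remove the three points with \(u^3=1\), and let \(\mathcal K_j\) be the pullback of \(\mathcal K\) by
\[
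f_j(u)=f(\beta^ju),\qquad f(u)=\frac{u^3(u^2+u+1)}{(u+1)^8}.
\]
These maps are defined over \(\F_2\), and \(f_j(\xi^c)=\gamma_j^4+\gamma_j^3\). Each \(\mathcal K_j\) has monodromy group \(\mathrm{SL}_2\), because this group is connected.

At \(u=\beta^{-j}\), the function \(f_j\) has a pole and the other two functions vanish. There the projective image of inertia is finite for \(\mathcal K_j\) and infinite for \(\mathcal K_k\), \(k\ne j\). So no two of these self-dual sheaves are geometrically isomorphic up to a twist of rank one. By the Goursat--Kolchin--Ribet criterion \cite[Proposition~1.8.2]{Katz2}, their direct sum has geometric, and hence arithmetic, monodromy group \(\mathrm{SL}_2^3\). By Deligne's theorem \cite[Theorem~9.2.6]{KS}, its Frobenius classes become equidistributed in \(\mathrm{SU}_2^3\). Each \(c\) corresponds to the three points \(\beta^j\xi^c\), and the result follows.
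\end{proof}

\section{Decimated sequences of length \(N(q-1)\)}\label{sec:general}

Now let \(p\) be any prime and \(d\) any Niho exponent with \(N\ge3\). Put \(n=\lfloor N/2\rfloor\). Let \(j_0=0\) if \(p=2\), and \(j_0=N/2\) otherwise.

\subsection{The set of correlation values}

Fix \(b=\psi^c\) with \(0\le c<h\). For \(0\le j<N\), define
\begin{equation}\label{eq:theta}
t_j=T(b\psi^{jd}),\qquad u_j=\xi^{c+jd},\qquad
\theta_j=\frac{t_j^2}{\psi^{j(q+1)}}=b\bar b\,(2+u_j+u_j^{-1}).
\end{equation}
Indices are read modulo \(N\). We say that \(\psi^i\) has \emph{type} \(i\bmod N\). Since \(\langle\psi^N\rangle=\F_q^*\times H\), the set \(\psi^jH\) represents each class of type \(j\) exactly once. Likewise, every \(a\ne0\) lies in \(\psi^{-\ell}w^{-1}H\) for a unique pair \((\ell,w)\) with \(0\le\ell<N\) and \(w\in\F_q^*\). For such \(a\),
\[
V:=V(a,b)=\sum_{j=0}^{N-1}V_j,\qquad V_j=\#\{z\in H:T(\psi^{j-\ell}z)=t_jw\}.
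\]

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] \(V_j\le1\) for \(j\ne\ell\). Moreover, \(V_\ell=1\) if \(t_\ell w=2\), and \(V_\ell\in\{0,2\}\) otherwise.
\item[(b)] If \(c\ne0\), the \(\theta_j\) are nonzero and distinct. If \(c=0\), then \(\theta_j=0\) exactly when \(j=j_0\), and \(\theta_j=\theta_k\) exactly when \(k=\pm j\).
\item[(c)] If \(c=0\) and \(\ell=0\), then \(V_{j_0}=1\) and \(V_j=V_{-j}\).
\item[(d)] If \(c=0\) and \(\ell\ne0\), then \(V_{j_0}=0\), and \(V_jV_{-j}=0\) whenever \(j\ne-j\).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two distinct elements of \(\psi^{j-\ell}H\) with equal trace also have equal norm, so they are conjugate. This forces \(\xi^{j-\ell}\in H\), that is, \(j=\ell\). For \(j=\ell\), the set of solutions is closed under inversion, whose only fixed point in \(H\) is \(1\).

(b) The \(u_j\) are distinct. We have \(\theta_j=\theta_k\) exactly when \(u_j=u_k^{\pm1}\), and \(\theta_j=0\) exactly when \(u_j=-1\). A relation \(u_ju_k=1\) implies \(h\mid2c\), hence \(c=0\). For \(c=0\), use the fact that \(\xi^d\) has order \(N\).

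(c), (d) The nonzero elements of trace zero form one class, of type \(j_0\). This determines \(V_{j_0}\). If \(\ell=0\), we may take \(a=1/w\), and conjugation exchanges the solutions of types \(j\) and \(-j\). Conversely, let \(x,x'\) be solutions of types \(j\ne-j\). After scaling, \(x'=\bar xz\) with \(z\in H\), so \(T(x'^d)=T(x^d)\). The distinct elements \(ax\) and \(ax'\) then have equal trace and norm. Hence \(ax'=\bar a\bar x\), which gives \(a^{q-1}=z\in H\) and \(\ell=0\).
\end{proof}

Call a set \(J\) of indices \emph{admissible} if the \(\theta_j\), \(j\in J\), are nonzero and distinct. Put \(\kappa(J)=1\) for odd \(p\). For \(p=2\), put \(\kappa(J)=2^{\#J-\varrho}\), where \(\varrho\) is the dimension of the \(\F_2\)-span of \(\{1/\theta_j:j\in J\}\). In this characteristic, \eqref{eq:G} and \eqref{eq:theta} give
\begin{equation}\label{eq:hyper}
\Tr_1^m(b\bar b/\theta_j)=1\qquad\text{whenever }\theta_j\ne0.
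\end{equation}
Let \(\E\) denote the average over \(w\in\F_q^*\), with \(\ell\) fixed.

\begin{lemma}\label{lem:count}
For every \(\ell\) and every admissible set \(J\) of size \(k\),
\[
\Bigl|\,\E\prod_{j\in J}V_j-\frac{\kappa(J)}{N^k}\Bigr|\le\frac{4^{k+1}}{\sqrt q}.
\]
\end{lemma}
\begin{proof}
The proof is given in Appendix B.
\end{proof}

For \(p=2\), call an admissible set \(J\) of size \(k\ge1\) \emph{sparse} if the span of \(\{1/\theta_j:j\in J\}\) contains at most \(2k-1\) elements of \(\Theta=\{1/\theta_j:\theta_j\ne0\}\). The empty set, and all admissible sets for odd \(p\), are also called sparse.

\begin{lemma}\label{lem:sieve}
There is a sparse set of each size \(k\le\#\Theta\). If \(J\) is such a set and \(q\ge(4N)^{2k+6}\), then for every \(\ell\) there is \(w\in\F_q^*\) with
\[
V=\begin{cases}2k+1,&c=\ell=0,\\ k+1,&(c,\ell)\ne(0,0),\ \ell\in J,\\ k,&(c,\ell)\ne(0,0),\ \ell\notin J.\end{cases}
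\]
\end{lemma}
\begin{proof}
For the first assertion, let \(p=2\) and \(k\ge1\). Choose an \(\F_2\)-subspace \(\Lambda\) that is minimal subject to \(\#(\Lambda\cap\Theta)\ge k\). By \eqref{eq:hyper}, some linear form \(\phi_0\) equals \(1\) on \(\Theta\). If \(\#(\Lambda\cap\Theta)\ge2k\), take a linear form \(\phi\) that is nonconstant on \(\Lambda\cap\Theta\). The kernels of \(\phi\) and \(\phi+\phi_0\) on \(\Lambda\) are proper subspaces that cover \(\Lambda\cap\Theta\). One of them contradicts minimality. Thus any \(k\) elements of \(\Lambda\cap\Theta\) give a sparse set.

For the second assertion, put \(\epsilon_\ell=2\), \(\epsilon_j=1\) for \(j\ne\ell\), and \(I_j=V_j/\epsilon_j\in[0,1]\). For all but at most one \(w\), Lemma~\ref{lem:structure} gives \(I_j\in\{0,1\}\) for every \(j\) with \(\theta_j\ne0\). Let \(J'\) consist of the indices \(j\notin J\) for which \(J\cup\{j\}\) is admissible, and put
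\[
F(w)=\Bigl(1-\sum_{j\in J'}I_j\Bigr)\prod_{j\in J}I_j.
\]
At a nonexceptional \(w\) with \(F(w)>0\), we have \(I_j=1\) on \(J\) and \(I_j=0\) on \(J'\). Then \(V\) has the stated value by Lemma~\ref{lem:structure}. Since \(F\le1\), it suffices to prove \(\sum_wF(w)>1\).

The ratio \(r_j=\kappa(J\cup\{j\})/\kappa(J)\) is \(2\) if \(p=2\) and \(1/\theta_j\) lies in the span belonging to \(J\). Otherwise it is \(1\). We claim that
\[
\sum_{j\in J'}\frac{r_j}{\epsilon_j}\le N-\frac12.
\]
If \(c\ne0\) and \(k=0\), equality holds. If \(c\ne0\) and \(k\ge1\), the sum is at most \((N-k)+(k-1)\). If \(c=0\), \(p=2\) and \(k\ge1\), it is at most \(2(n-k)+2(k-1)\). In the remaining cases all \(r_j\) equal \(1\) and \(j_0\notin J'\). This proves the claim.

Lemma~\ref{lem:count} now yields
\[
\E F\ge\frac1{2N^k}\cdot\frac1{2N}-\frac{4^{k+1}+N4^{k+2}}{\sqrt q}
\ge\frac1{4N^{k+1}}\Bigl(1-\frac{4N+1}{4N^2}\Bigr)\ge\frac1{8N^{k+1}}.
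\]
The last quantity exceeds \(1/(q-1)\).
\end{proof}

Put \(v_0=\gcd(e,q+1)+\gcd(e-1,q+1)-1\), and define
\[
\Omega_c=\begin{cases}\{0,1,\dots,N+1\},&1\le c<h,\\
\{0,1,\dots,n+1\}\cup\{1,3,\dots,2n+1\}\cup\{v_0\},&c=0.\end{cases}
\]
Let \(M_i\) be the number of \(\tau\) with \(C_\tau(s,s'_c)=-1+(i-1)q\).

\begin{theorem}\label{thm:general}
Let \(p\) be any prime, let \(d\) be a Niho exponent with \(N\ge3\), and let \(0\le c<h\).
\begin{enumerate}
\item[(i)] \(M_i=0\) for \(i\notin\Omega_c\).
\item[(ii)] If \(k\ge1\) and \(q\ge(4N)^{2k+6}\), then \(M_i>0\) for all \(i\in\Omega_c\) with \(i\le k+1\). In particular, for \(q\ge(4N)^{2N+6}\), the set of values of \(C_\tau(s,s'_c)\) is exactly \(\{-1+(i-1)q:i\in\Omega_c\}\).
\item[(iii)] For all \(c\ne0\) if \(p\) is odd, and for all but at most \(N2^{N+1}\) shifts \(c\ne0\) if \(p=2\), we have, coefficientwise,
\[
\sum_iM_iX^i=(q^2-1)\Bigl(1+\frac{X^2-1}{2N}\Bigr)\Bigl(1+\frac{X-1}N\Bigr)^{N-1}+O_N(q^{3/2}).
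\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Lemma~\ref{lem:structure}(a) gives \(V\le N+1\). Let \(c=0\). The indices other than \(j_0\) form \(n\) sets \(\{j,-j\}\). If \(\ell\ne0\), then \(V\le n+1\) by parts (a) and (d) of that lemma. If \(\ell=0\), parts (a) and (c) show that \(V\) is odd and at most \(2n+1\), unless \(p\) is odd and \(w=1\). In that case \(V=V(1,1)\). Since \(x\) and \(x^d\) have equal norm, \(T(x)=T(x^d)\) means \(x^d\in\{x,\bar x\}\). With \(y=x^{q-1}\in U\), this says \(y^e=1\) or \(y^{e-1}=1\). Hence \(V(1,1)=v_0\).

(ii) The value \(v_0\) is attained at \(\tau=0\) when \(c=0\). For the other values we use Lemma~\ref{lem:sieve}, choosing \(\ell\) after \(J\). If \(c\ne0\), then \(\#\Theta=N\). Take \(\#J=i\) and \(\ell\notin J\) for \(i\le1\), and \(\#J=i-1\) and \(\ell\in J\) for \(i\ge2\). If \(c=0\), then \(\#\Theta=n\). Odd values come from \(\ell=0\), and \(0\) comes from \(J=\emptyset\) and \(\ell=1\). For \(2\le i\le n+1\), take \(\#J=i-1\) and a nonzero \(\ell\in J\). Such an \(\ell\) exists because \(0\notin J\) for \(p=2\), while for odd \(p\) we may require \(1\in J\).

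(iii) For fixed \(\ell\) and all but at most one \(w\), we have \(X^V=\prod_j\bigl(1+I_j(X^{\epsilon_j}-1)\bigr)\). Expanding and using Lemma~\ref{lem:count}, we obtain, for every \(c\ne0\),
\[
\E X^V=\sum_J\kappa(J)\prod_{j\in J}\frac{X^{\epsilon_j}-1}{\epsilon_jN}+O_N(q^{-1/2}).
\]
Each pair \((\ell,w)\) accounts for \(h\) values of \(\tau\). This proves the formula when all \(\kappa(J)\) equal \(1\). Otherwise \(p=2\), and for some \(J\ne\emptyset\) the element \(u=\xi^c\) is a zero of \(\sum_{j\in J}u\xi^{jd}/(1+u\xi^{jd})^2\). The summands have distinct poles, so this rational function is nonzero and has at most \(2N\) zeros.
\end{proof}

\begin{corollary}\label{cor:class}
Let \(N\ge3\) and \(q\ge(4N)^{14}\). Then \(C_\tau(s,s'_c)\) takes at most four values if and only if \(N=3\) and \(c=0\). It takes exactly five values if and only if one of the following holds:
\begin{enumerate}
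\item[(1)] \(N=3\) and \(c\ne0\);
\item[(2)] \(N=4\), \(c=0\) and \(e\equiv2,3\pmod4\);
\item[(3)] \(N=5\) and \(c=0\).
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:general} with \(k=4\), all elements of \(\Omega_c\) up to \(5\) occur. We have \(\{0,\dots,5\}\subseteq\Omega_c\) if \(c\ne0\) and \(N\ge4\), or if \(c=0\) and \(N\ge6\). For \(p=2\), the number \(v_0\) is odd and at most \(2n+1\), which settles \(N=3\) and \(N=5\). For \(N=4\), we have \(\Omega_0=\{0,1,2,3,5,v_0\}\). Since \(h\mid2e-1\), we get \(v_0=\gcd(e,4)+\gcd(e-1,4)-1\). This is \(2\) if \(e\equiv2,3\pmod4\), and \(4\) otherwise.
\end{proof}

\begin{remark}
Some lower bound on \(q\) is needed in Theorem~\ref{thm:general}(ii). Each \(M_i\) is a multiple of \(h\). If \(M_0,\dots,M_{N+1}\) are all positive, Lemma~\ref{lem:niho} therefore gives \((N+1)(N+2)\le3q\). We do not claim that our threshold is optimal.
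\end{remark}

\subsection{Five-valued cross correlation for length \(5(q-1)\)}

We finally determine the distribution in case (3). Here \(q=4^r\) with \(r\) odd, \(h=(q+1)/5\), and \(d\equiv kh\pmod{q+1}\) with \(1\le k\le4\). Put \(\lambda_i=\zeta_5^i+\zeta_5^{-i}\in\mathbb R\), and define Dickson polynomials by
\[
D_0(x)=2,\qquad D_1(x)=x,\qquad D_i(x)=xD_{i-1}(x)-4D_{i-2}(x).
\]
Let \(A_i=D_r(1+2\lambda_{ki})\) and \(B_i=D_r(1+\lambda_{ki}^2)\) for \(i=1,2\).

Fix \(\zeta\in U\) of order five. Let \(P(i,j)\) be the number of \((y_1,y_2)\in U^2\) such that \(y_1^d=\zeta^i\), \(y_2^d=\zeta^j\), and
\begin{equation}\label{eq:curve5}
T(y_1)/T(\zeta)=T(y_2)/T(\zeta^2).
\end{equation}

\begin{lemma}\label{lem:P}
We have
\[
25P(i,j)=q+1+\sum_{f=1}^2\bigl((\lambda_{fi}+\lambda_{2fj})A_f+\lambda_{fi}\lambda_{2fj}B_f\bigr).
\]
\end{lemma}
\begin{proof}
Let \(\iota\) be the character of \(\langle\zeta\rangle\) with \(\iota(\zeta)=\zeta_5\). For \(f,g\) modulo five, let \(\sigma_r(f,g)\) be the sum of \(\iota(y_1^{fh}y_2^{gh})\) over all solutions of \eqref{eq:curve5} in \(U^2\). For \(r=1\), the solutions are \((1,1)\) and the four pairs \((\zeta^{\pm1},\zeta^{\pm2})\). Thus \(\sigma_1(f,g)=1+\lambda_f\lambda_{2g}\).

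Let \(\UU\) be the norm-one conic of \(\F_{16}/\F_4\), so that \(\UU(\F_q)=U\). Equation \eqref{eq:curve5} defines a curve in \(\UU^2\) over \(\F_4\). Denote the common value of its two sides by \(w\). The Artin--Schreier description in Step~2 of Appendix B applies, with two independent equations. It shows that the curve is geometrically irreducible of genus zero. There is a single place above \(w=0\), since all three quadratic subcovers ramify there. There are four places above \(w=\infty\), at which \((y_1,y_2)\) has orders \((\pm1,\pm1)\). These four are not \(\F_q\)-rational, because the points at infinity of \(\UU\) are not. Hence the solutions in \(U^2\) correspond to the rational places, and \(\sigma_r(0,0)=q+1\).

The cover \(y_1=\omega_1^5\), \(y_2=\omega_2^5\), with \(\omega_i\in\UU\), is Galois over \(\F_4\) with group \(\UU(\F_4)^2\). The \(q\)-Frobenius of \(\UU\) sends \(\omega_i\) to \(\omega_i^{-q}=\omega_iy_i^{-h}\). So \(\sigma_r(f,g)\) is the sum, over \(\F_q\)-points, of the Frobenius values of one character of this group, independent of \(r\). The character is tame, and it ramifies at the places above \(\infty\) where \(\pm f\pm g\not\equiv0\pmod5\).

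Let \((f,g)\ne(0,0)\). By Weil's theorem \cite[Chapter~9]{Rosen}, the \(L\)-function is a polynomial whose degree is the degree of the conductor minus two, and whose reciprocal roots have absolute value \(2\). If \(g=\pm f\), the degree is zero and \(\sigma_r=0\). Otherwise the degree is two. The reciprocal roots then have the nonzero real sum \(-\sigma_1\), so they are complex conjugates with product \(4\). As \(r\) is odd, \(\sigma_r=D_r(\sigma_1)\) in both cases. Substitution into
\(25P(i,j)=\sum_{f,g}\zeta_5^{-fi-gj}\sigma_r(kf,kg)\)
proves the lemma.
\end{proof}

\begin{theorem}\label{thm:five}
Let \(N=5\), and put
\[
\mu=\frac1{25}\Bigl(q+1+\sum_{i=1}^2(2\lambda_iA_i+\lambda_i^2B_i)\Bigr),\qquad
\mu'=\frac4{25}(q+1-B_1-B_2).
\]
For \(0\le\tau\le q^2-2\) we have
\[
C_\tau(s,s'_0)=\left\{\begin{array}{lll}
-1-q,&\text{occurs }h(10h-6-4\mu-\mu')&\text{times},\\
-1,&\text{occurs }h(7h-2+9\mu+3\mu')&\text{times},\\
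-1+q,&\text{occurs }h(6h-2-4\mu-3\mu')&\text{times},\\
-1+2q,&\text{occurs }h(2h-2\mu+\mu')&\text{times},\\
-1+4q,&\text{occurs }h\mu&\text{times}.
\end{array}\right.
\]
All five values occur if \(m\ge10\).
\end{theorem}
\begin{proof}
Since \(\lambda_1+\lambda_2=-1\) and \(D_r\) is odd, \(A_1+A_2=0\). Lemma~\ref{lem:P} gives
\[
P(1,2)=\mu,\qquad P(0,1)+P(0,2)=P(1,0)+P(2,0)=\mu'/2.
\]
Write \(a=u/w\) with \(u\in U\), \(w\in\F_q^*\) and \(u^d=\zeta^{-\ell}\). Each pair \((\ell,w)\) arises from \(h\) elements \(a\), and
\[
V(a,1)=\sum_{j=-2}^2\#\{y\in U:T(y)=T(\zeta^j)w,\ y^d=\zeta^{j-\ell}\}.
\]
The term \(j=0\) is \(1\) if \(\ell=0\), and \(0\) otherwise. For \(i=1,2\), let \(y_i^{\pm1}\) be the solutions in \(U\) of \(T(y)=T(\zeta^i)w\). Below, a condition on \(y_i\) includes its existence.

If \(\ell=0\), each of the conditions \(y_1^d=\zeta^{\pm1}\) and \(y_2^d=\zeta^{\pm2}\) adds two to \(V\). Each holds for \(h\) values of \(w\), and both hold for \(\mu\) values. If \(\ell=\pm1\), the terms \(j=\pm1\) together give two when \(y_1^d=1\), and at most one otherwise. The terms \(j=\pm2\) together give one when \(y_2^d\ne1\), and zero otherwise. Hence \(V\le3\), with equality for \((P(0,1)+P(0,2))/2=\mu'/4\) values of \(w\). For \(\ell=\pm2\), the roles of \(y_1\) and \(y_2\) are exchanged.

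It follows that \(M_5=h\mu\), \(M_4=0\) and \(M_3=h(2h-2\mu+\mu')\). Since \(V(0,1)=h\), Lemma~\ref{lem:niho} gives
\[
\sum_iM_i=h(25h-10),\quad\sum_iiM_i=h(25h-6),\quad\sum_ii(i-1)M_i=h(24h-4).
\]
These equations determine \(M_2,M_1,M_0\). Finally, \(|A_i|,|B_i|\le2\sqrt q\). For \(q\ge1024\), this implies \(0<\mu<0.3h\) and \(0<\mu'<0.9h\), so all five frequencies are positive.
\end{proof}

\begin{example}
Let \(q=64\) and \(d=1261\), so that \(h=13\) and \(k=2\). Then \(D_3(x)=x^3-12x\), \(\mu=4\) and \(\mu'=12\). The values \(-65,-1,63,127,255\) occur \(1248,2093,312,390,52\) times, respectively.
\end{example}

\section{Conclusion}\label{sec:con}

We studied the cross correlation of an \(m\)-sequence of length \(q^2-1\) with its Niho-type decimated sequences of length \(N(q-1)\), and obtained the following results.
\begin{itemize}
\item For \(N=3\), the distribution is now known for every odd \(m\) and every shift (Theorem~\ref{thm:main}). Each nonzero shift gives exactly five values when \(m\ge5\) (Corollary~\ref{cor:five}), and Theorem~\ref{thm:st} describes how the frequencies vary with the shift.
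\item For all \(N\ge3\), all characteristics and \(q\ge(4N)^{2N+6}\), we determined the set of values for every shift (Theorem~\ref{thm:general}).
\item For \(N\ge3\) and \(q\ge(4N)^{14}\), we classified the cases with at most five values (Corollary~\ref{cor:class}). With \cite{CLXZ} and Theorems~\ref{thm:main} and~\ref{thm:five}, all the binary ones have explicit distributions.
\end{itemize}
We have not determined exact frequencies for \(N\ge4\), except when \(N=5\) and \(c=0\).

\section*{Appendix A: Proof of Lemma~\ref{lem:triple}}

\noindent\textbf{Step 1: Pass to additive coordinates.}
Since \(W(w^2)=W(w)\), we may replace each \(t_j\) by \(t_j^2\) in the sum. The map \(y\mapsto Z=1/(y+1)\) is a bijection from \(U\setminus\{1\}\) onto \(\{Z:Z^q=Z+1\}\), and \(Z^2+Z=1/T(y)\). Thus the required sum is
\[
\sum\eta\Bigl(\prod_{j=0}^2\frac{Z_j+1}{Z_j}\Bigr),
\]
taken over the triples with \(Z_j^q=Z_j+1\) and
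\begin{equation}\label{eq:Z}
t_0^2(Z_0^2+Z_0)=t_1^2(Z_1^2+Z_1)=t_2^2(Z_2^2+Z_2).
\end{equation}

\noindent\textbf{Step 2: Parametrize the triples.}
Put \(f_j=1/(1+t_j)\). These are the three distinct roots of
\[
Q(X)=X^3+\pi^{-1}(X+1).
\]
Their sum is zero, and none of them is \(0\) or \(1\). Hence \(\Gamma=\{0,f_0,f_1,f_2\}+\F_2\) is an additive group of order eight. For \(\{i,j,k\}=\{0,1,2\}\), define
\[
L_i(z)=\frac{\pi}{t_i}\,z(z+f_i)(z+1+f_j)(z+1+f_k).
\]
The roots of \(L_i\) form a subgroup of \(\Gamma\), so \(L_i\) is additive. From \(1+f_i=t_if_i\) and \(f_0f_1f_2=1/\pi\), we get \(L_i(1)=1\). Consequently,
\[
t_i^2\bigl(L_i(z)^2+L_i(z)\bigr)=t_i^2L_i(z)L_i(z+1)=\pi^2\prod_{g\in\Gamma}(z+g),
\]
and \((L_0(z),L_1(z),L_2(z))\) satisfies \eqref{eq:Z}.

The three kernels intersect in \(0\), so this map is injective. Over \(\overline{\F}_q\), each common value in \eqref{eq:Z} comes from exactly eight triples and from exactly eight values of \(z\). The map is therefore a bijection onto the solutions of \eqref{eq:Z} over \(\overline{\F}_q\). Its coefficients lie in \(\F_q\), and \(L_i(z+1)=L_i(z)+1\). So the conditions \(Z_i^q=Z_i+1\) together are equivalent to \(z^q=z+1\).

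The product \(L_0L_1L_2\) is a constant multiple of \(z^3Q(z)Q(z+1)^2\). For \(\bar z=z+1\), it follows that
\[
\prod_j\frac{Z_j+1}{Z_j}=\Bigl(\frac{z+1}z\Bigr)^3\frac{Q(z)}{Q(z+1)}=(\bar z/z)^3\,Q(z)^{1-q}.
\]
The first factor is a cube in \(U\). Our sum thus equals \(\sum_{\bar z=z+1}\eta\bigl(Q(z)^{1-q}\bigr)\).

\smallskip
\noindent\textbf{Step 3: Identify a permutation.}
Choose \(z_0\) with \(z_0^2+z_0=1/\pi\). Since \(\chi(1/\pi)=-1\), we have \(\bar z_0=z_0+1\). Write \(z=z_0+x\) with \(x\in\F_q\). Expansion gives
\[
Q(z_0+x)=x^3+z_0(x^2+x+1)=\bar z_0x^3+z_0(x+1)^3.
\]
Cubing permutes \(\F_q\), so \((x^3:(x+1)^3)\) runs once through \(\mathbb P^1(\F_q)\setminus\{(1:1)\}\). The elements \(\bar z_0,z_0\) form a basis of \(\F_{q^2}\) over \(\F_q\), and their sum is \(1\). Hence \(Q(z)^{1-q}\) runs once through \(U\setminus\{1\}\), and the sum is \(-1\). \hfill\(\square\)

\section*{Appendix B: Proof of Lemma~\ref{lem:count}}

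We may assume \(k\ge1\). We use Kummer and Artin--Schreier theory, the Riemann--Hurwitz formula and the Hasse--Weil bound; see \cite{Sti}.

Let \(\UU\) be the conic over \(\F_q\) obtained by writing \(z\bar z=1\) in a basis of \(\F_{q^2}/\F_q\). It is an algebraic group with \(\UU(\F_q)=U\). Over \(\overline{\F}_q\) it is the multiplicative group with coordinate \(z\), and \(\bar z\) becomes \(1/z\). Put \(\alpha_j=\psi^{j-\ell}\) and \(\nu=\psi^{-\ell(q+1)}\), so that \(\alpha_j\bar\alpha_j/t_j^2=\nu/\theta_j\). Define a curve \(\mathcal Z\) over \(\F_q\) by
\[
\alpha_jz_j+\bar\alpha_j/z_j=t_jw,\qquad z_j\in\UU\quad(j\in J),\qquad w\ne0.
\]
Let \(\mathcal X\to\mathcal Z\) be the cover given by \(z_j=\omega_j^N\) with \(\omega_j\in\UU\). The \(N\)-th power map from \(U\) onto \(H\) is \(N\)-to-one, so
\begin{equation}\label{eq:X}
\#\mathcal X(\F_q)=N^k\sum_w\prod_{j\in J}V_j.
\end{equation}
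We show that \(\mathcal X\) is a disjoint union of \(\kappa(J)\) smooth geometrically irreducible curves over \(\F_q\), whose genera \(g\) satisfy \(\sum2g\le k(2N)^k\).

\smallskip
\noindent\textbf{Step 1: Odd characteristic.}
Over \(\overline{\F}_q\), the map \(\omega_j\mapsto w\) is a tame dihedral cover of degree \(2N\). Its finite branch points are the two roots of \(w^2=4\nu/\theta_j\), with ramification index two. These pairs of points are disjoint for distinct \(j\in J\), so \(\mathcal X\) is smooth. The intersection of one of the function fields with the compositum of the others is tame and unramified over the affine line, hence trivial. The covers are therefore linearly disjoint, and \(\mathcal X\) is geometrically irreducible. Riemann--Hurwitz gives \(2g-2\le(2N)^k(-2+k+1)\), as required.

\smallskip
\noindent\textbf{Step 2: Characteristic two.}
The function \(Z_j=\alpha_jz_j/(t_jw)\) satisfies
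\begin{equation}\label{eq:AS}
Z_j^2+Z_j=\frac{\nu}{\theta_jw^2}.
\end{equation}
So \(\mathcal Z\) and \(\mathcal X\) are \'etale over \(w\ne0\). Geometrically, \(\mathcal Z\) has \(\kappa(J)\) components, each Galois of degree \(2^\varrho\) over the \(w\)-line. The Galois group is the subspace \(\Gamma\subseteq\F_2^J\) orthogonal to the linear relations among the \(1/\theta_j\). Every quadratic subcover has the form \(Z^2+Z=\gamma/w\) with \(\gamma\ne0\), and so has conductor of degree two. The conductor--discriminant formula gives \(2g-2=-2\cdot2^\varrho+2(2^\varrho-1)\). Thus each component has genus zero.

Choose \(w_0\in\F_q^*\) with \(\nu/w_0^2=b\bar b\). By \eqref{eq:hyper}, all equations \eqref{eq:AS} are irreducible over \(\F_q\) at \(w=w_0\). Then \(\alpha_jz_j\) is a root of the irreducible polynomial \(Y^2+t_jw_0Y+\alpha_j\bar\alpha_j\), so \(z_j\in U\). All \(2^k\) points of \(\mathcal Z\) above \(w_0\) are therefore rational. Every component contains one of them, and hence is defined over \(\F_q\).

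Fix a component. At its \(2^\varrho\) places above \(w=\infty\), the vector \((Z_j)\) runs through a coset of \(\Gamma\), and \(z_j\) has order \((-1)^{Z_j}\). The \(z_j\) have no other zeros or poles. Since the \(\theta_j\) are distinct, the characters \(x\mapsto(-1)^{x_j}\) of \(\Gamma\) are distinct. Suppose that \(\prod_jz_j^{n_j}\) is an \(N\)-th power. Then \(\sum_jn_j(-1)^{Z_j}\equiv0\pmod N\) at each of these places. Orthogonality gives \(2^\varrho n_j\equiv0\pmod N\), so \(N\mid n_j\) because \(N\) is odd. By Kummer theory, the inverse image of the component in \(\mathcal X\) is geometrically irreducible. It is a tame cover of degree \(N^k\), branched at no more than \(2^\varrho\) places, so \(2g\le2^\varrho N^k\). Summing over the components gives \(\sum2g\le(2N)^k\).

\smallskip
\noindent\textbf{Step 3: Count the points.}
The smooth completion of \(\mathcal X\) has at most \(2(2N)^k\) points above \(w=0\) and \(w=\infty\). Also \(2\kappa(J)\le2(2N)^k\). Applying the Hasse--Weil bound to each component, we get
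\[
\bigl|\#\mathcal X(\F_q)-\kappa(J)(q-1)\bigr|\le(2N)^k(k\sqrt q+2).
\]
Divide by \(N^k(q-1)\) and use \eqref{eq:X}. Since \(q-1\ge q/2\), the error is at most \(2^{k+1}(k+2)/\sqrt q\le4^{k+1}/\sqrt q\). \hfill\(\square\)

\begin{thebibliography}{99}
\bibitem{CL} Y. Cui and J. Luo, All nonbinary Niho-type sequences with four-valued cross correlation, arXiv:2612.47994.
\bibitem{CLXZ} Y. Cui, J. Luo, Y. Xia and Q. Zhang, Cross correlation of binary Niho-type sequences and related constacyclic codes, arXiv:2611.30443.
\bibitem{DFHR} H. Dobbertin, P. Felke, T. Helleseth and P. Rosendahl, Niho type cross-correlation functions via Dickson polynomials and Kloosterman sums, \emph{IEEE Trans. Inf. Theory} 52 (2006), 613--627.
\bibitem{GL} K. Garaschuk and P. Lison\v ek, On binary Kloosterman sums divisible by 3, \emph{Des. Codes Cryptogr.} 49 (2008), 347--357.
\bibitem{HZ} T. Helleseth and V. Zinoviev, On \(Z_4\)-linear Goethals codes and Kloosterman sums, \emph{Des. Codes Cryptogr.} 17 (1999), 269--288.
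\bibitem{Katz1} N. M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Princeton University Press, 1988.
\bibitem{Katz2} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Princeton University Press, 1990.
\bibitem{KS} N. M. Katz and P. Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, American Mathematical Society, 1999.
\bibitem{Luo} J. Luo, Cross correlation of nonbinary Niho-type sequences, in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2010, 1297--1299.
\bibitem{Moi} M. Moisio, The divisibility modulo 24 of Kloosterman sums on \(GF(2^m)\), \(m\) even, arXiv:0801.2988.
\bibitem{Niho} Y. Niho, \emph{Multi-valued cross-correlation functions between two maximal linear recursive sequences}, Ph.D. thesis, University of Southern California, 1972.
\bibitem{Rosen} M. Rosen, \emph{Number Theory in Function Fields}, Springer, 2002.
\bibitem{Ros} P. Rosendahl, A generalization of Niho's theorem, \emph{Des. Codes Cryptogr.} 38 (2006), 331--336.
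\bibitem{Seo} E.-Y. Seo, Y.-S. Kim, J.-S. No and D.-J. Shin, Cross-correlation distribution of \(p\)-ary m-sequence of period \(p^{4k}-1\) and its decimated sequences by \(((p^{2k}+1)/2)^2\), \emph{IEEE Trans. Inf. Theory} 54 (2008), 3140--3149.
\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.
\bibitem{XLZH} Y. Xia, C. Li, X. Zeng and T. Helleseth, Correlation distribution for a class of Niho exponents via self-conjugate-reciprocal polynomials and Kloosterman sums, arXiv:2611.17506.
\bibitem{XY} M. Xiong and H. Yan, The cross-correlation distribution of the Niho-type decimation \(d=4(2^m-1)+1\), arXiv:2609.04683.
\bibitem{Yao} Y. Yao, Y. Wang, Y. Xia, N. Li and X. Zeng, A class of Niho type four-valued cross-correlation functions between sequences of different periods, arXiv:2610.34010.
\end{thebibliography}

\end{document}
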